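\documentclass[prl,floatfix,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Transverse Observables and the Complete Mass Spectrum at Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I study hadron collider events in which each of $N$ parents decays to a visible and an invisible particle, when the unknown masses vary from event to event. The kink in the transverse mass endpoint can then miss a species, or point to masses that do not exist. I prove that transverse momenta nevertheless determine the whole mass spectrum, with no model of production. For finitely many species, with arbitrary spins, spin correlations and unequal masses, one transverse component of the momenta fixes the number of species and all of their masses. For isotropic decays of identical parents, events at any one non-zero recoil fix an arbitrary joint distribution, discrete or continuous, of the parent mass, the invisible mass and the parents' transverse momenta. If the visible particles are also massless, I construct unbiased polynomial estimators for a complete set of moments of that spectrum.
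\end{abstract}
\maketitle

If dark matter is produced at the Large Hadron Collider, it will leave the detector unseen, and its mass will have to be inferred from the particles made with it. The hardest case is also the simplest: a parent of unknown mass decays in one step to a visible particle and an invisible one, and no individual event can be reconstructed.

There is no reason to expect that only one such decay will contribute to a given final state. Several squarks or sleptons may be produced, and the dark sector may contain a tower of states, or a continuum. What we need to measure is then a distribution of masses. We would like to do so without assuming how the parents are produced, since that is as unknown as the masses are.

Let me first recall what can be done when there is one parent mass $M$ and one invisible mass $\chi$. One computes the transverse mass, or its analogue $M_{T2}$ for pairs \cite{LS}, with a trial mass $\tilde\chi$, and maximizes it over events. Cho {\em et al.}\ \cite{Cho} found, for gluino pairs, that the result has a kink at the true masses. Gripaios \cite{Gripaios} proved that the kink is present even for a single two-body decay. The result was extended to general decays and finite recoil \cite{BGL,Burns}, and understood as a corner of the region of masses consistent with all events \cite{CH,crease}. There are versions for two unequal decay chains \cite{crease,Konar}, and the variable has been studied for more than two parents \cite{MTN}. Matchev and Park \cite{MP} obtain both masses from a whole boundary line, by resolving momenta along and across the recoil.

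These methods use the outer boundary of the data, and for a mixture that is not enough. For massless visible particles and unrestricted recoil, the squared endpoint is \cite{crease}
\begin{gather} \label{kink}
\max\left\{\tilde\chi^2+M^2-\chi^2,\ \tilde\chi^2M^2/\chi^2\right\}.
\end{gather}
A mixture therefore reveals only its largest $M^2-\chi^2$ and its largest $M/\chi$. Two species with $(M,\chi)=(500,300)$ and $(300,100)$~GeV give a single kink, at about $(424,141)$~GeV, where there is no particle. If both quantities are smaller for one species than for another, then every event of the first is consistent with the masses of the second, and the first need not affect the boundary at all.

It is known that the interior of the data holds more information. Superposed processes leave inner edges in $M_{T2}$ distributions \cite{AKWZ,DST}. Kim \cite{Kim} has given a general rank condition for locating kinematic singularities, developed further in \cite{MS,Park}. Energy spectra have features and weighted averages that are independent of the parent's velocity \cite{AFK,KSSY}, and their derivatives have been used for polarized parents \cite{BR}. I know of no proof, however, that an unknown collection of parent and invisible masses can be separated from unknown production. For a continuous spectrum there need be no edge to look for.

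In this note I prove three results of this kind. The first, (A), covers any finite mixture with any spins. The second, (B), covers arbitrary spectra when the decays are isotropic. The third, (C), supplies estimators. I then show that neither the recoil nor the isotropy can be dropped from (B).

Consider events with $N\geq1$ parents. Parent $i$ has momentum $P_i$ and mass $M_i$. It decays to a visible particle of momentum $p_i$ and known mass $m_i\geq0$, and an invisible one of mass $\chi_i<M_i-m_i$. In its rest frame the visible energy and momentum are
\begin{gather}
E_i=\frac{M_i^2+m_i^2-\chi_i^2}{2M_i},\qquad k_i=\sqrt{E_i^2-m_i^2}>0,
\end{gather}
so that knowing $(M_i,E_i)$ is the same as knowing $(M_i,\chi_i)$. We measure the transverse momenta $p_{iT}$ and the missing transverse momentum. Their sum is the recoil, $U=\sum_iP_{iT}$. I assume that measurements are ideal, and that energies are bounded, as they are at any collider.

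Choose a transverse axis. Let $y$ be the component of $p$ along it, and $t$ that of $P/M$, omitting the label $i$. Evaluating $y$ in the rest frame gives
\begin{gather} \label{y}
y=Et+k\gamma\cos\theta,\qquad \gamma=\sqrt{1+t^2},
\end{gather}
where $\theta$ is the polar angle of the decay about a direction fixed by $P$ and the axis. Thus $y$ lies between the two values $b^\pm(t)=Et\pm k\gamma$. Both have positive derivative in $t$, and their inverse functions are
\begin{gather} \label{tau}
\tau^\pm(y)=
\begin{cases}
\big(Ey\mp k\sqrt{y^2+m^2}\big)/m^2, & m>0,\\
(y/E-E/y)/2, & m=0.
\end{cases}
\end{gather}
For $m=0$, the domain of $\tau^\pm$ is the half-line $\pm y>0$.

I begin with finite mixtures. Fix the axis in the laboratory, and let $u=\sum_iM_it_i$ be the component of $U$ along it. By a {\em species} I mean a list $(M_1,\chi_1,\dots,M_N,\chi_N)$, whose entries need not be related. The parents are narrow and have spin at most $J$, and different species do not interfere. The joint spin state of the parents may depend in any way on their momenta. Of the production I assume only that, for each species, $t=(t_1,\dots,t_N)$ has a probability density $\rho$, which need not be continuous.

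For each species and each choice of signs $\sigma=(\sigma_1,\dots,\sigma_N)$, define a {\em sheet} in the space of $(y_1,\dots,y_N,u)$ by
\begin{gather} \label{sheet}
S^\sigma:\quad u=\sum_iM_i\tau_i^{\sigma_i}(y_i).
\end{gather}
I write $S^+$ when all signs are positive, and measure area on a sheet by $d^Ny$. Let $F$ be the observed distribution of $(y,u)$, and let
\begin{gather}
{\cal D}=\prod_i(\partial/\partial y_i)^{2J+1},
\end{gather}
with derivatives taken in the sense of distributions. The singular support of a distribution is the set of points near which it is not a smooth function.

(A) {\em Let $F$ be the sum of finitely many species and any smooth background. A given species is present if, and only if, the singular support of ${\cal D}F$ meets its sheet $S^+$ in a set of positive area. Hence $F$ determines the number of species and all $2N$ masses of each.}

To prove this, consider one species. The dependence of a decay on its direction enters through a rotation matrix of spin at most $J$ and its conjugate. The joint angular distribution therefore contains spherical harmonics of order at most $2J$ for each parent. Average over the azimuths, and over everything else at fixed $t$. By (\ref{y}), the density of $y$ in the box $b_i^-(t_i)\leq y_i\leq b_i^+(t_i)$ is a polynomial $W(y|t)$, of degree at most $2J$ in each $y_i$. Its coefficients are bounded, since it is non-negative and normalized on a bounded box with sides at least $2k_i$. Up to its rate, the species contributes
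\begin{multline} \label{F}
\int d^Nt\,\rho(t)\,W(y|t)\,\delta\Big(u-\sum_iM_it_i\Big)\\
\times\prod_i\big[\Theta(b_i^+-y_i)+\Theta(y_i-b_i^-)-1\big]
\end{multline}
to $F$, where $\Theta$ is the step function.

Expand the product. A term containing a factor $-1$ is a polynomial of degree at most $2J$ in the corresponding $y_i$, and ${\cal D}$ annihilates it. Call the other $2^N$ terms $F^\sigma$, according to the endpoints $b_i^{\sigma_i}$ that they contain. At fixed $t$, the integrand of $F^\sigma$ is locally such a polynomial in $y_i$ unless $y_i=b_i^{\sigma_i}(t_i)$. So ${\cal D}F^\sigma$ is supported on the compact set
\begin{gather}
Z^\sigma=\Big\{\Big(b^\sigma(t),\sum_iM_it_i\Big):t\in{\rm supp}\,\rho\Big\}\subset S^\sigma.
\end{gather}
Thus no feature of the production, however sharp, can leave a trace in ${\cal D}F$ away from the sheets.

Next I show that ${\cal D}F^+$ does not vanish near any point $(y^0,u^0)$ of $Z^+$. Let $t^0$ be the corresponding value of $t$, and take the test function
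\begin{gather}
\psi=\eta(u)\prod_ig(y_i-y_i^0).
\end{gather}
Here $\eta\geq0$ is smooth, positive at $u^0$, and zero for $|u-u^0|>\epsilon$. The smooth function $g$ vanishes below $-\epsilon$ and has $g^{(2J+1)}>0$ above it. A configuration contributes to the pairing of $F^+$ with ${\cal D}\psi$ only if
\begin{gather}
y_i^0-\epsilon\leq y_i\leq b_i^+(t_i),\qquad \sum_iM_i(t_i-t_i^0)\leq\epsilon.
\end{gather}
The first condition gives $t_i\geq t_i^0-O(\epsilon)$ for every $i$, and the second then gives $t_i\leq t_i^0+O(\epsilon)$. Hence $y=y^0+O(\epsilon)$, and $\psi$ may be cut off outside a ball of radius $O(\epsilon)$ without changing the pairing. For small $\epsilon$ the contributing $y$ lie in the box, where $W>0$ almost everywhere. Since every neighbourhood of $t^0$ has positive probability, the pairing is strictly positive. So the support of ${\cal D}F^+$ is all of $Z^+$. This is also its singular support, because a smooth function supported on a sheet is zero.

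It remains to exclude cancellations and coincidences. Suppose that two sheets share a set of positive area. Their domains then coincide, and the right-hand sides of (\ref{sheet}), being analytic, agree identically. By (\ref{tau}), for $m_i>0$ they have the same $M_iE_i$ and $\sigma_iM_ik_i$, and so the same $\sigma_i$ and $M_i^2m_i^2=(M_iE_i)^2-(M_ik_i)^2$. For $m_i=0$ they have the same $M_i/E_i$ and $M_iE_i$, and the domain fixes $\sigma_i$. They are therefore the same sheet of the same species.

If a species is absent, its $S^+$ thus meets the finitely many sets $Z^\sigma$ in zero area. If it is present, its $Z^+$ has positive area, because $\rho$ is a density. Almost every point of $Z^+$ then has a neighbourhood that misses all the other sets $Z^\sigma$, and at such a point ${\cal D}F$ is singular. This proves (A).

If the coefficients of $\rho W$ are smooth in $t$, the rates are determined as well. Indeed, each ${\cal D}F^\sigma$ is then a finite sum $\sum_rc_r(y)\,\delta^{(r)}(u-\sum_iM_i\tau_i^{\sigma_i})$ with smooth $c_r$. The data fix the $c_r$ away from the other sheets, and so everywhere, by continuity. Now ${\cal D}$ is injective on distributions of compact support, as a Fourier transform shows. The whole contribution of each species to $F$ is therefore fixed.

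The mechanism is simple. The sheet $S^+$ is an edge of the region populated by one species, and in a mixture it may be buried under the events of others. Finite spin makes the decay distributions of those others polynomial, and ${\cal D}$ removes them exactly. No large boosts are needed, since any patch of a sheet fixes the masses. For $N=1$ and one species, (A) yields the two masses located by the kink of \cite{Gripaios}.

I now turn to arbitrary spectra, for which the sheets fill out a volume and a different argument is needed. Suppose that the $N$ parents in an event share the same $(M,\chi)$ and the same known $m$, and that they decay independently and isotropically, as scalars do. From event to event, $(M,\chi)$ may have any distribution with $M$ bounded away from zero, correlated in any way with the momenta. No densities are assumed to exist.

Fix $U\neq0$, and now take the $y$ axis perpendicular to $U$, as in \cite{MP}. Let $x_i$ be the component of $p_i$ along $U$. We have $\sum_it_i=0$, so the upper endpoints $\beta_i=b^+(t_i)$ obey $\sum_i\tau^+(\beta_i)=0$. Solving for $k$ gives $k=K(\beta)$, where
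\begin{gather} \label{K}
K^2=\frac{m^2(\sum_i\beta_i)^2}{(\sum_ie_i)^2-(\sum_i\beta_i)^2}
\quad\text{or}\quad
K^2=\frac{\sum_i\beta_i}{\sum_i\beta_i^{-1}},
\end{gather}
for $m>0$ and $m=0$ respectively, and $e_i=\sqrt{m^2+\beta_i^2}$. The domain $\Omega$ of $K$ is the half-space $\sum_i\beta_i>0$ in the first case and the positive orthant in the second. On $\Omega$, $K$ is smooth and positive, and it tends to zero at the boundary. I set it to zero outside. It increases strictly with each argument in $\Omega$, because $b^+$ increases strictly with both $t$ and $k$. For $N=2$ and $y\in\Omega$, the variable $M_{CT\perp}$ of \cite{MP} equals $2\sqrt{m^2+K(y)^2}$.

(B) {\em At any fixed $U\neq0$, the distribution of the $p_{iT}$ determines the joint distribution of $M$, $\chi$ and all the $P_{iT}$. More precisely, for any $k_0\geq0$, the events with $K(y)>k_0$ determine the part of that distribution with $k>k_0$.}

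To prove this, label the parents' configuration by $\beta\in\Omega$ and the bounded variables $v_i=P_{ix}/(M\gamma_i)$. The $\beta_i$ fix $k$, $E$ and the $t_i$. Since $U\neq0$, the $v_i$ then fix
\begin{gather}
M=|U|\Big/\sum_i\gamma_iv_i,
\end{gather}
and with it $\chi$ and the $P_{iT}$. So it suffices to determine the distribution of $(\beta,v)$.

By (\ref{y}) and isotropy, each $y_i$ is uniform on $[\beta_i-2k\gamma_i,\beta_i]$. To find the distribution of $x$ at given $y$, drop the $y$ components of $p$ and $P$. What is left of $p$ is a vector in $2+1$ dimensions of squared mass $m^2+y^2$. Since $p\cdot P=ME$, its energy and momentum in the rest frame of what is left of $P$ are
\begin{gather}
\omega=(E+ty)/\gamma,\qquad \kappa=\sqrt{\omega^2-m^2-y^2}.
\end{gather}
Its azimuth $\phi$ in that frame is uniform, and
\begin{gather}
x=\omega v+\kappa\sqrt{1+v^2}\cos\phi.
\end{gather}
Odd powers of $\cos\phi$ average to zero. Hence the mean of $x^l$ is a polynomial of degree $l$ in $v$, whose coefficients are polynomials in $\omega$ and $\kappa^2$. The leading coefficient is $a_l=\langle(\omega+\kappa\cos\phi)^l\rangle$. At $y=\beta$ we have $\kappa=0$ and $\omega=\sqrt{m^2+\beta^2}$, so that $a_l>0$ there.

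Suppose that two distributions give the same data for $K(y)>k_0$, and let the signed measure $\nu$ be their difference. For $l=(l_1,\dots,l_N)$, let $\nu_l$ be the measure in $\beta$ obtained by integrating $\prod_iv_i^{l_i}$ against $\nu$. I claim that every $\nu_l$ vanishes on $K>k_0$. Since the $v_i$ are bounded, and polynomials are dense among continuous functions on a compact set, this will imply (B).

I use induction on $\sum_il_i$. Weight the events by $\prod_ix_i^{l_i}$ and compare the resulting densities in $y$. Only configurations with $\beta\geq y$, meaning $\beta_i\geq y_i$ for all $i$, contribute, and these have $K(\beta)\geq K(y)$. For $K(y)>k_0$, all but the leading monomial in $v$ therefore drop out, by the inductive hypothesis. (For $l=0$ there are no others.) For almost every such $y$ we are left with
\begin{gather} \label{volt}
\int_{\beta\geq y}\nu_l(d\beta)\,A(y,\beta)\prod_i\Theta(y_i-\beta_i+2k\gamma_i)=0,
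\end{gather}
where $A=\prod_ia_{l_i}/(2k\gamma_i)$ is smooth and $A(\beta,\beta)>0$.

If $\nu_l$ does not vanish on $K>k_0$, then $K$ attains a maximum greater than $k_0$ on its support, at some point $\beta^*$. Consider the open cube $C$ given by $-\epsilon'<y_i-\beta_i^*<\epsilon$. For any small $\epsilon$, we can choose $\epsilon'\leq\epsilon$ so that every point of the support with all $\beta_i>\beta_i^*-\epsilon'$ lies in $C$. Otherwise, taking a limit would give a point of the support with $\beta\geq\beta^*$ and $\beta\neq\beta^*$, at which $K$ is larger. For small $\epsilon$, we also have $K>k_0$ on $C$, and the step functions in (\ref{volt}) equal one for $y,\beta\in C$. The equation then holds for every $y\in C$, as we see by approaching $y$ from below.

Define the bounded function $\Lambda(y)=\nu_l(\{\beta\geq y\})$. Apply the fundamental theorem of calculus to $A(y,\beta)$ in each $\beta_i$, starting from $y_i$, and exchange the order of integration. Equation (\ref{volt}) becomes
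\begin{gather} \label{volt2}
A(y,y)\Lambda(y)=-\sum_{T\neq\emptyset}\int dz_T\,\partial_TA(y,z)\,\Lambda(z).
\end{gather}
Here $T$ runs over subsets of $\{1,\dots,N\}$, and $\partial_T=\prod_{i\in T}\partial/\partial z_i$. The variable $z_i$ runs from $y_i$ to $\beta_i^*+\epsilon$ if $i\in T$, and equals $y_i$ otherwise. It follows that
\begin{gather}
\sup_C|\Lambda|\leq O(\epsilon)\sup_C|\Lambda|.
\end{gather}
For small $\epsilon$, $\Lambda$ therefore vanishes on $C$, and so does $\nu_l$. This contradicts the choice of $\beta^*$, and proves (B). (Induction on moments is a familiar device in support theorems for the Radon transform \cite{Strichartz}.)

Thus, although no event can be reconstructed, the ensemble of masses and transverse momenta can be. For $N=1$ this allows an arbitrary lineshape for the parent together with an arbitrary invisible mass distribution, such as arises when several particles escape. The cut on $K$ makes the result immune to any background that lies below it. For example, leptons from two on-shell $W\to\ell\nu$ decays obey $y\leq\beta$, and so have $K(y)\leq M_W/2$, whatever their spin correlations.

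Both (A) and (B) concern exact distributions. For massless visible particles I can also say what to compute from a finite sample. Use as coordinates on the mass plane $E^2$ and $\xi=E/M$, in terms of which $M=E/\xi$ and $\chi^2=M^2(1-2\xi)$.

(C) {\em In the setting of (B) with $m=0$, every polynomial in $E^2$ and $\xi$ is the average over decay angles of a polynomial in the $x_i$, the $y_i$ and $1/|U|$, which does not depend on the masses or the production. For a mixture of a known number of species, $n$ independent events with $|U|$ above a fixed positive threshold give every $M$, $\chi^2$ and event fraction with errors of order $n^{-1/2}$.}

Put $Q_i=\xi P_i$, so that
\begin{gather} \label{Q}
Q_i^2=E^2,\quad \sum_iQ_{iy}=0,\quad \sum_iQ_{ix}=\xi|U|.
\end{gather}
Let ${\cal H}$ be the space of polynomials in $Q_x$, $Q_y$ and $s=Q_0^2-Q_z^2$ that obey the wave equation $\Box H=0$. Solving order by order in $s$, its elements are
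\begin{gather} \label{H}
H=\sum_{r\geq0}\frac{s^r}{4^r(r!)^2}(\partial_x^2+\partial_y^2)^rh(Q_x,Q_y),
\end{gather}
with $h$ any polynomial. Evaluated on the null vector $p$, for which $s=x^2+y^2$, $H$ is a transverse observable. If $H$ is homogeneous of degree $d$, then
\begin{gather} \label{mean}
H(Q)=\frac{d+1}{2^d}\,\langle H(p)\rangle.
\end{gather}
To see this, average $H$ over rotations in the parent's rest frame, which changes neither side. The result is a spherical wave, and so a multiple of $[(q_0+|{\bf q}|)^{d+1}-(q_0-|{\bf q}|)^{d+1}]/(2|{\bf q}|)$. This equals $(d+1)E^d$ at $q=Q$ and $(2E)^d$ at $q=p$.

Let ${\cal V}$ be the span of the products $H_1(Q_1)\cdots H_N(Q_N)$ with $H_i\in{\cal H}$. The decays are independent, so (\ref{mean}) provides an unbiased estimator for each $\Psi\in{\cal V}$. I shall show that, given (\ref{Q}), ${\cal V}$ is closed under multiplication by $E^2$ and by each $Q_{ix}$ and $Q_{iy}$. Since $1\in{\cal V}$, the first part of (C) will follow.

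For $a=x,y$ and $H\in{\cal H}$ of degree $d$, define the usual lowering and raising operators for harmonic polynomials,
\begin{gather}
L_aH=\frac{\partial_aH}{2d+2},\qquad R_aH=Q_aH+Q^2L_aH.
\end{gather}
Both preserve ${\cal H}$, because $\Box(Q_aH)=-2\partial_aH$ and $\Box(Q^2\partial_aH)=4(d+1)\partial_aH$. Acting on the $i$th factor of $\Psi$, they give
\begin{gather} \label{mult}
Q_{ia}\Psi=R_{ia}\Psi-E^2L_{ia}\Psi.
\end{gather}
Set $a=y$ and sum over $i$. By (\ref{Q}) the left-hand side vanishes, so $E^2L\Psi=R\Psi$, with $L=\sum_iL_{iy}$ and $R=\sum_iR_{iy}$.

Now $L_{1y}$ has a right inverse $I$: in degree $d$, replace $h$ in (\ref{H}) by $(2d+4)\int_0^{Q_y}h$. The operator $L'=L-L_{1y}$ commutes with $I$ and lowers the degree in the other factors. So $\sum_r(-1)^rI^{r+1}L'^{\,r}$ is a finite sum on any $\Psi$, and it telescopes to a right inverse of $L$. Therefore
\begin{gather} \label{E2}
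E^2\Psi=R\sum_{r\geq0}(-1)^rI^{r+1}L'^{\,r}\Psi\in{\cal V}.
\end{gather}
By (\ref{mult}), $Q_{ia}\Psi$ lies in ${\cal V}$ too, as required. Equations (\ref{mean}), (\ref{mult}) and (\ref{E2}) generate all the estimators recursively. For a pair of parents, the first two are
\begin{gather}
E^2=\langle3y_1^2+4y_1y_2\rangle,\qquad \xi=\langle x_1+x_2\rangle/|U|.
\end{gather}

For the second part of (C), let there be $n_s$ species, at distinct points $\zeta_j$ of the $(E^2,\xi)$ plane, making up fractions $\pi_j>0$ of the selected events. The estimators are bounded, so their sample means give all moments of degree up to $2n_s$ with errors of order $n^{-1/2}$. These moments fix the spectrum. Any distribution that shares them gives zero mean to $\prod_j|\zeta-\zeta_j|^2$, and so is concentrated on the $\zeta_j$. The polynomials $f_j=\prod_{j'\neq j}|\zeta-\zeta_{j'}|^2$ then fix the $\pi_j$. A least-squares fit to the moments, over a compact range of parameters, is therefore consistent. Moreover, the first-order changes in the means of $f_j$ and $(\zeta-\zeta_j)f_j$ vanish only if $\delta\zeta_j=\delta\pi_j=0$. The map from parameters to moments thus has an injective derivative, and the fitted parameters have errors of the same order as the moments. This proves (C).

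I remark that (B) would be false at $U=0$. There we may multiply every $M$ by a common factor greater than one, keeping the parents' velocities fixed and adjusting $\chi$ to keep $E$ fixed. No observable changes. This is the familiar absence of a kink for two-body decays without recoil \cite{BGL}.

It is less obvious that (A) and (B) cannot be merged: a continuous spectrum is not determined if the polarization is unknown. Take $N=1$, $m=0$, and parents with momentum $U$ along $x$ and none along the beam. The two components of $w=P/(ME)$ are then coordinates on the mass plane. An isotropic decay gives the distribution $\Delta\,d^3p/(4\pi E^2p^0)$, with $\Delta=\delta(p\cdot w-1)$. One has $\partial_0\Delta=p^0(1+w\cdot\partial)\Delta$, where derivatives act on $w$. For any smooth bump function $g(w)$ supported inside the physical region, integration by parts gives
\begin{gather}
\int d^2w\,\big[\partial_0g-p^0(g+w\cdot\partial g)\big]\,\Delta=0.
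\end{gather}
The bracket is a polynomial of first degree in the cosine of the rest-frame decay angle. Add a small multiple of this integrand to an isotropic population whose mass spectrum is smooth and positive on the support of $g$. The result is a population of slightly polarized spin-$\frac12$ parents with exactly the same visible distribution. Yet its mass spectrum is different, since the bracket is negative at the maximum of $g$.

Finally, let me state what has not been shown. For $N\geq2$, (B) and (C) need equal masses within an event, so they do not cover parents that are independently off shell. I have given no convergence rate for (A), or for a general spectrum in (B), and the constant in the error in (C) becomes large when two species are close. Nor have I included detector resolution, acceptance cuts on the visible particles, or confusion with initial state radiation, and I have made no simulations. How finely a spectrum can be resolved under those conditions remains to be studied.

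\end{document}
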